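\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\SP}{{\sf SP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}

\title{Sums and products along the edges of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Label the vertices of a graph $G$ by distinct integers. Can the number of sums and the number of products along the edges both be small? Erd\H{o}s expected that one of them is at least $|E(G)|^{1-o(1)}$, even when $G$ is sparse. We show that this fails already for a perfect matching: there are $n$ disjoint pairs of integers with only $n^{6/7+o(1)}$ sums and products. The best previous bound, due to Alon, Angel, Benjamini, and Lubetzky, was $n/(\ln n)^{\varepsilon}$. We obtain the same exponent for all bounded degree forests, and a power saving for all bounded degree planar graphs and for some bounded degree expanders.

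On the other hand, we prove that the Erd\H{o}s--Szemer\'edi conjecture holds, with no loss in the exponent, for almost all sparse regular graphs of degree at least $8$. For every constant $d\geq 8$, with high probability every labelling of the random $d$-regular graph by distinct reals has $\Omega(n)$ sums or $\Omega(n)$ products. For $1\ll d\ll n^{1/4}$ we solve the problem asymptotically: over both $\Z$ and $\R$, the answer is $(3/4+o(1))|E(G)|$.
\end{abstract}

\section{Introduction}

For a graph $G$, a ring $R\in\{\Z,\Q,\R\}$, and an injection $A:V(G)\to R$, let
$$
A+_GA:=\{A(u)+A(v):\{u,v\}\in E(G)\},\qquad A\cdot_GA:=\{A(u)A(v):\{u,v\}\in E(G)\}.
$$
The {\it sum-product} of $G$ over $R$ is
$$
\SP_R(G):=\min_A\max\{|A+_GA|,\,|A\cdot_GA|\}.
$$
Two numbers are determined by their sum and product, and denominators can be cleared. Hence
$$
\sqrt{|E(G)|}\leq\SP_{\R}(G)\leq\SP_{\Q}(G)=\SP_{\Z}(G)\leq|E(G)|.
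$$

In 1983, Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that
\begin{equation}
\SP_{\Z}(G)\geq|E(G)|^{1-o(1)}
\label{eq:ES}
\end{equation}
for graphs with $n$ vertices and at least $n^{1+\varepsilon}$ edges. They also recorded that Erd\H{o}s had first expected~\eqref{eq:ES} for graphs with only $\Omega(n)$ edges, and that this sparse version is false over $\R$. Alon, Ruzsa, and Solymosi~\cite{ARS} refuted the conjecture. Their examples can be made sparse by adding isolated vertices, but they rely on vertices of polynomially large degree. As far as we know, no family of graphs with {\it bounded} degrees was known to violate~\eqref{eq:ES}, and none was known to satisfy it.

The basic case is the matching $M_n$ with $n$ edges. Alon, Angel, Benjamini, and Lubetzky~\cite{AABL} proved that $\SP_{\R}(M_n)=\lceil\sqrt n\,\rceil$, whereas over the integers their upper bound is $\SP_{\Z}(M_n)\leq n/(\ln n)^{\varepsilon}$. Under the Bombieri--Lang conjecture, $\SP_{\Z}(M_n)=\Omega(n^{3/5})$~\cite{SS}, and the possibility that the exponent is close to $1$ is raised in~\cite{ARS}.

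The largest known lower bound for a bounded degree graph comes from sums alone. Let $\mathcal{G}_{n,d}$ be the uniform distribution on $d$-regular graphs on $[n]$, where $dn$ is even. Alon, Benjamini, Zakharov, and Zhukovskii~\cite{ABZZ} showed that whp\footnote{With probability tending to $1$ as $n\to\infty$.} every injective labelling of $\G_n\sim\mathcal{G}_{n,d}$ in every abelian group has $\Omega(n^{1-2/d})$ sums. They also showed that, in this generality, the exponent cannot be improved for any graph of maximum degree $d$.

In this paper we show that both behaviours occur. Our first result says that~\eqref{eq:ES} holds for typical regular graphs in its strongest form, even over the reals.

\begin{theorem}
\label{th:random}
Let $d=d(n)=o(n^{1/4})$, $m=dn/2$, and $\G_n\sim\mathcal{G}_{n,d}$. Then whp
\begin{itemize}
\item $\SP_{\R}(\G_n)\geq cm$ if $d\geq 8$, where $c>0$ is a universal constant;
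\item both $\SP_{\R}(\G_n)$ and $\SP_{\Z}(\G_n)$ equal $(3/4+o(1))m$ if $d\to\infty$.
\end{itemize}
\end{theorem}

The full statements in Section~\ref{sc:lower} also cover $3\leq d\leq 7$ and describe the entire trade-off between sums and products. Our second result shows that~\eqref{eq:ES} fails by a power of $n$ for matchings and for many other sparse graphs.

\begin{theorem}
\label{th:upper}
Let $d,K\geq1$ and $\delta,\varepsilon\in(0,1)$ be constants.
\begin{enumerate}
\item $\SP_{\Z}(M_n)=O(n^{6/7}\ln^3n)$.
\item If $G$ is an $n$-vertex forest with maximum degree at most $d$, or the hypercube on $n$ vertices, then $\SP_{\Z}(G)\leq n^{6/7+o(1)}$.
\item Let $G$ have $n$ vertices and maximum degree at most $d$. Suppose that, for all $r$, every $r$-vertex subgraph of $G$ can be split into components of size at most $2r/3$ by deleting at most $Kr^{1-\delta}$ vertices. Then $\SP_{\Z}(G)=O(n^{1-c})$, where $c=c(d,\delta)>0$.
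\item There is a family of regular expanders of constant degree with $\SP_{\Z}(G)\leq|V(G)|^{6/7+\varepsilon}$.
\end{enumerate}
\end{theorem}

Part 3 applies to all graphs with maximum degree $2$ and, by~\cite{AST}, to bounded degree graphs from any proper minor-closed class.

The labels that we construct are rationals of small {\it height}, where the height of a reduced fraction $x/y$ is $\max\{|x|,|y|\}$. For such labels we can find the exact degree at which~\eqref{eq:ES} starts to hold. Let $\SP^{(C)}(G)$ be defined as $\SP_{\Q}(G)$, with the labels restricted to have height at most $|V(G)|^C$.

\begin{theorem}
\label{th:height}
Let $C\geq1$ and $d\geq 1$ be constants, and let $\G_n\sim\mathcal{G}_{n,d}$.
\begin{itemize}
\item $n^{3/4-o(1)}\leq\SP^{(C)}(M_n)\leq n^{6/7+o(1)}$.
\item If $d\leq2$, then $\SP^{(C)}(\G_n)\leq n^{1-\Omega(1)}$. If $d\geq3$, then whp $\SP^{(C)}(\G_n)=n^{1-o(1)}$.
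\end{itemize}
\end{theorem}

\paragraph{Proof strategy.}
As in~\cite{ABZZ}, we prove the lower bounds by reducing infinitely many labellings to finitely many types and taking a union bound. A graph with sums in $S$ and products in $P$ is a subgraph of the graph that joins the two roots of $x^2-sx+p$ for all $s\in S$, $p\in P$. This host graph depends on only $|S|+|P|$ real parameters, so it has few isomorphism types. An incidence estimate shows that it has few vertices of large degree, and therefore few regular subgraphs. For the constant $3/4$, we split any set of labels into two parts so that almost all pairs with a popular sum lie in the first part and almost all pairs with a popular product lie in the second. On the other pairs, a random graph creates almost no coincidences.

For the upper bounds, we start from the pairs $uw/v$, $vz/u$ of~\cite{ARS}, in which $u$ and $v$ cancel in the product. The new ingredient is a varying common denominator $D$, tied to $w$ and $z$ by a congruence that makes it cancel in the {\it sum}. With both cancellations, the labels themselves outnumber the sums and the products. To treat other graphs, we use such primes for every balanced cut of a proper colouring, and we multiply many independent blocks of them.

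\paragraph{Related work.}
The use of the Szemer\'edi--Trotter theorem for sums and products goes back to Elekes~\cite{Elekes}. Lower bounds on $\SP_{\R}(G)$ in terms of the numbers of vertices and edges were proved in~\cite{AABL,ARS,RN,ARS2}. The best of these improves on $\sqrt{|E(G)|}$ only when there are more than $n^{4/3}$ edges. Our Claim~\ref{cl:degrees} is a variant of the estimate in~\cite{ARS2}, and we prove it by the proximity method of Solymosi and Zahl~\cite{SZ}. The splitting of the labels in Section~\ref{sc:structure} is in the spirit of the decomposition theorem of Balog and Wooley~\cite{BW}. If the labels of a matching are allowed to repeat, the construction of~\cite{ARS} gives $n^{4/5+o(1)}$ sums and products, see~\cite{ARS2}. For complete graphs, the real analogue of~\eqref{eq:ES} was recently disproved in~\cite{BSSZ}, using number fields of growing degree.

\paragraph{Organisation.}
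Section~\ref{sc:pre} lists the known results that we use. In Section~\ref{sc:lower} we state and prove stronger forms of Theorem~\ref{th:random}. Theorems~\ref{th:upper} and~\ref{th:height} are proved in Sections~\ref{sc:upper} and~\ref{sc:height}. Section~\ref{sc:discussions} is devoted to open questions.

\paragraph{Notation.}
We write $[n]:=\{1,\ldots,n\}$. For a set $B$ of vertices of a graph, $\overline B$ is its complement and $e(B)$ is the number of edges inside $B$. Numerators and denominators always refer to reduced fractions.

\section{Preliminaries}
\label{sc:pre}

\subsection{Random regular graphs}

Let $3\leq d=o(n^{1/4})$ and $m=dn/2$. By a theorem of McKay~\cite{McKay}, the number of $d$-regular graphs on $[n]$ is
\begin{equation}
g_d(n)=\frac{(dn)!}{m!\,2^m(d!)^n}\,e^{O(d^2)}.
\label{eq:mckay}
\end{equation}
In particular, $g_d(n)=n^{m+o(n)}$ for constant $d$. The next claim lets us work with independent edges.

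\begin{claim}
\label{cl:iid}
Let $e_1,\ldots,e_m$ be independent uniformly random elements of $\binom{[n]}2$. They are distinct and form a $d$-regular graph with probability at least $(3\sqrt d)^{-n}\geq n^{-n}$, for large $n$. Conditioned on this event, the graph has distribution $\mathcal{G}_{n,d}$.

Moreover, if $d\to\infty$, then whp $\G_n\sim\mathcal{G}_{n,d}$ satisfies $e(B)=(|B|^2/n^2+o(1))m$ for all $B\subseteq[n]$.
\end{claim}

\begin{proof}
Every $d$-regular graph arises from exactly $m!$ sequences. By~\eqref{eq:mckay} and the bounds $(dn)!\geq(dn/e)^{dn}$ and $d!\leq e\sqrt d\,(d/e)^d$, the probability of the event is
$$
g_d(n)\,m!\binom n2^{-m}\geq\frac{(dn)!}{(d!)^n\,n^{dn}}\,e^{O(d^2)}\geq(e\sqrt d)^{-n}e^{o(n)}.
$$
By Hoeffding's inequality, the number of $e_i$ inside a given $B$ deviates from its mean by more than $d^{-1/4}m$ with probability at most $2e^{-n\sqrt d}$. If $d\to\infty$, this is still $o(1)$ after multiplying by $2^n(3\sqrt d)^n$.
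\end{proof}

\subsection{Incidences and sign patterns}

\begin{theorem}[Szemer\'edi, Trotter~\cite{ST}]
\label{th:ST}
Any $x$ points and $y$ lines in $\R^2$ have $O((xy)^{2/3}+x+y)$ incidences.
\end{theorem}

\begin{theorem}[Warren~\cite{Warren}, in the form given in~\cite{Alon}]
\label{th:warren}
Let $f_1,\ldots,f_h$ be real polynomials of degree at most $D$ in $r\leq h$ variables. The vector $(\mathrm{sign}\,f_1(x),\ldots,\mathrm{sign}\,f_h(x))\in\{-1,0,1\}^h$ takes at most $(8eDh/r)^r$ values as $x$ ranges over $\R^r$.
\end{theorem}

We also use Whitney's theorem~\cite{Whitney}: two connected graphs with isomorphic line graphs are isomorphic, unless they are $K_3$ and $K_{1,3}$.

\section{Lower bound}
\label{sc:lower}

We derive Theorem~\ref{th:random} from the following two results.

\begin{theorem}
\label{th:fixed}
Let $d\geq3$ be a constant and $\G_n\sim\mathcal{G}_{n,d}$. Then whp
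$$
\SP_{\R}(\G_n)\geq
\begin{cases}
n^{1-1/d-o(1)}, & d\in\{3,4\},\\
n^{5/4-7/(4d)-o(1)}, & d\in\{5,6,7\},\\
\left(\frac{d-7}{42}-o(1)\right)n, & d\geq8.
\end{cases}
$$
\end{theorem}

In particular,~\eqref{eq:ES} holds whp already for $d=7$.

\begin{theorem}
\label{th:structure}
Let $3\leq d=o(n^{1/4})$, $m=dn/2$, $\G_n\sim\mathcal{G}_{n,d}$, and $T:=300n+(dn^{-1/4})^{1/5}m$. Whp, for every injection $A:[n]\to\R$, there exists $B\subseteq[n]$ such that
$$
|A+_{\G_n}A|\geq m-e(B)-T\qquad\text{and}\qquad|A\cdot_{\G_n}A|\geq m-e(\overline B)-T.
$$
\end{theorem}

Theorem~\ref{th:structure} is tight for every $B$, up to the error term. Indeed, take any graph $G$ on $[n]$ with $m$ edges, label $B$ by $1,2,3,\ldots$, and label $\overline B$ by $2^{n+1},2^{n+2},\ldots$ Then
\begin{equation}
|A+_GA|\leq m-e(B)+2n\qquad\text{and}\qquad|A\cdot_GA|\leq m-e(\overline B)+2n.
\label{eq:converse}
\end{equation}

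\begin{proof}[Proof of Theorem~\ref{th:random}]
For $8\leq d\leq2400$, the first assertion follows from Theorem~\ref{th:fixed}. For larger $d$ we have $T\leq(1/4+o(1))m$. Since $\min\{e(B),e(\overline B)\}\leq m/2$, Theorem~\ref{th:structure} gives $\SP_{\R}(\G_n)\geq(1/4-o(1))m$.

If $d\to\infty$, then $T=o(m)$ and, by Claim~\ref{cl:iid}, whp $\max_B\min\{e(B),e(\overline B)\}=(1/4+o(1))m$. The second assertion now follows from Theorem~\ref{th:structure} and~\eqref{eq:converse}.
\end{proof}

\subsection{Reduction}

Let $k\geq2$ and let $S,P\subset\R$ be sets of size $k$. Let $\Gamma(S,P)$ be the graph without isolated vertices whose edges are all pairs $\{a,b\}$ of distinct reals with $a+b\in S$ and $ab\in P$. We call such graphs {\it $k$-hosts}. A $k$-host has at most $k^2$ edges and maximum degree at most $k$. If $G$ has no isolated vertices and $\SP_{\R}(G)\leq k$, then $G$ is isomorphic to a subgraph of a $k$-host.

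\begin{claim}
\label{cl:hosts}
There are at most $(4k)^{6k}$ pairwise non-isomorphic $k$-hosts.
\end{claim}

\begin{proof}
Regard the elements of $S$ and $P$ as $2k$ real variables. The edges of $\Gamma(S,P)$ correspond to the pairs $(s,p)\in S\times P$ with $s^2-4p>0$. The edges given by $(s,p)$ and $(s',p')$ share a vertex if and only if the resultant
$$
(p-p')^2+(s-s')(sp'-s'p)
$$
of $x^2-sx+p$ and $x^2-s'x+p'$ vanishes. So the line graph of $\Gamma(S,P)$ is determined by the signs of at most $k^4$ polynomials of degree at most $3$. By Theorem~\ref{th:warren}, there are at most $(12ek^3)^{2k}$ possible line graphs. By Whitney's theorem, a host is determined by its line graph and by the number of its components that are triangles. It remains to note that $(k^2+1)(12ek^3)^{2k}\leq(4k)^{6k}$.
\end{proof}

\begin{claim}
\label{cl:degrees}
For every integer $t\geq1$, a $k$-host has $O(k^{8/3}t^{-7/3})$ vertices of degree at least $t$. Consequently, its $i$-th largest degree is $O(k^{8/7}i^{-3/7})$.
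\end{claim}

\begin{proof}
We may assume that $2\leq t\leq k$ and ignore the vertex $0$. The {\it gap} between two elements of $S$ is the distance between their positions in the increasing order of $S$, and likewise for $P$. Two distinct elements are {\it close} if their gap is at most $8k/t$. Each of $S$ and $P$ contains at most $16k^2/t$ ordered close pairs.

Let $a\neq0$ have neighbours $b_1<\dots<b_t$. Both sequences $s_i:=a+b_i\in S$ and $p_i:=ab_i\in P$ are strictly monotone. So the gaps between their consecutive terms add up to at most $2k$ in total. Hence, for at least $(t-1)/2\geq t/4$ indices $i$, both $(s,s'):=(s_i,s_{i+1})$ and $(p,p'):=(p_i,p_{i+1})$ are close pairs. From $p'-p=a(s'-s)$ and $p=a(s-a)$ we get that
$$
\text{the point }\left(p'-p,\ \frac{p}{p'-p}\right)\text{ lies on the line }\ y=\frac{s}{s'-s}-\frac{x}{(s'-s)^2}.
$$
The point determines $(p,p')$. The line determines $(s,s')$, because $s'>s$. Together they determine $a$ and $i$.

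Thus $N$ non-zero vertices of degree at least $t$ give at least $Nt/4$ incidences between at most $16k^2/t$ points and at most $16k^2/t$ lines. By Theorem~\ref{th:ST}, $Nt=O((k^2/t)^{4/3})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}

Let $2\leq k=O(n)$, and let $R$ be the maximum number of $d$-regular $n$-vertex subgraphs of a $k$-host. By Claim~\ref{cl:hosts} and~\eqref{eq:mckay},
\begin{equation}
\mathbb{P}(\SP_{\R}(\G_n)\leq k)\leq\frac{(4k)^{6k}\,n!\,R}{g_d(n)}=(4k)^{6k}\,R\cdot n^{(1-d/2+o(1))n}.
\label{eq:union}
\end{equation}
Clearly, $R\leq\binom{k^2}{dn/2}\leq(k^dn^{-d/2+o(1)})^n$. So~\eqref{eq:union} is $o(1)$ for $k=\lfloor n^{1-1/d-\varepsilon}\rfloor$ and any small constant $\varepsilon>0$. This settles the case $d\in\{3,4\}$.

Now let $d\geq5$. Fix a $k$-host and a set $X$ of $n$ of its vertices, and let $\deg$ denote the degree in the host. We claim that the number of $d$-regular subgraphs with vertex set $X$ is at most
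$$
(d+1)^n\prod_{x\in X}\deg(x)^{d/2}.
$$
Indeed, orient such a subgraph arbitrarily. Reversing all the edges replaces every out-degree $d^+(x)$ by $d-d^+(x)$, so one of the two orientations satisfies $\prod_x\deg(x)^{d^+(x)}\leq\prod_x\deg(x)^{d/2}$. There are at most $(d+1)^n$ out-degree sequences, and each belongs to at most $\prod_x\deg(x)^{d^+(x)}$ oriented subgraphs.

We sum this bound over $X$ and apply Claim~\ref{cl:degrees}. Since $3d/14\geq1$,
\begin{align*}
R&\leq e^{O(n)}k^{4dn/7}\sum_{I\subseteq[2k^2],\,|I|=n}\ \prod_{i\in I}i^{-3d/14}\\
&\leq e^{O(n)}k^{4dn/7}\Biggl(\frac1{n!}\Bigl(\sum_{i\leq2k^2}\frac1i\Bigr)^n\Biggr)^{3d/14}
=\left(k^{4d/7}n^{-3d/14+o(1)}\right)^n.
\end{align*}
Substituting into~\eqref{eq:union}, we get
$$
\mathbb{P}(\SP_{\R}(\G_n)\leq k)\leq(4k)^{6k}\left(k^{4d/7}n^{1-5d/7+o(1)}\right)^n.
$$
If $d\leq7$ and $k=\lfloor n^{5/4-7/(4d)-\varepsilon}\rfloor$, then $k=o(n)$ and the right-hand side equals $n^{-(4d\varepsilon/7-o(1))n}$. If $d\geq8$ and $k=\lfloor cn\rfloor$, it equals $n^{(6c+1-d/7+o(1))n}$, which is $o(1)$ for every constant $0<c<(d-7)/42$. This completes the proof.

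\subsection{Proof of Theorem~\ref{th:structure}}
\label{sc:structure}

Set $\eta:=(dn^{-1/4})^{2/5}$. Then $n^{-1/10}\leq\eta=o(1)$ and $T=300n+\sqrt\eta\,m$.

Fix an injection $A:[n]\to\R$. A number is a {\it popular sum} if it equals $A(u)+A(v)$ for at least $\eta n/d$ pairs $\{u,v\}\in\binom{[n]}2$. {\it Popular products} are defined in the same way. Let $\sigma(v)$ be the number of pairs containing $v$ whose sum is popular, and let $\pi(v)$ be the number of those whose product is popular. Put
$$
B:=\{v\in[n]:\sigma(v)\geq\pi(v)\}.
$$
A pair is {\it exceptional} if it has a popular sum and is not contained in $B$, or it has a popular product and is not contained in $\overline B$.

\begin{claim}
\label{cl:exceptional}
There are $O(\eta n^2)$ exceptional pairs.
\end{claim}

\begin{proof}
The sets $S$ and $P$ of popular sums and popular products have size at most $k:=m/\eta$, and $n\leq k\leq n^2$. Consider the triples of labels $(a,b,c)$ with $a+b\in S$ and $bc\in P$. Their number is at least $\sum_v\sigma(v)\pi(v)$, and at most $n^2$ of them have $c=0$. If $c\neq0$, then the point $(a+b,bc)\in S\times P$ lies on the line $y=c(x-a)$, and this incidence determines the triple. There are at most $n^2$ such lines, so Theorem~\ref{th:ST} gives $\sum_v\sigma(v)\pi(v)=O((nk)^{4/3})$. By the Cauchy--Schwarz inequality, the number of exceptional pairs is at most
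$$
\sum_{v\notin B}\sigma(v)+\sum_{v\in B}\pi(v)=\sum_v\min\{\sigma(v),\pi(v)\}\leq\Bigl(n\sum_v\sigma(v)\pi(v)\Bigr)^{1/2}=O\left(n^{11/6}(d/\eta)^{2/3}\right).
$$
This is $O(\eta n^2)$, since $d=\eta^{5/2}n^{1/4}$.
\end{proof}

Let $e_1,\ldots,e_m$ be independent uniformly random pairs. Call $e_i$ {\it bad} if it is exceptional, or if it shares an unpopular sum or an unpopular product with one of $e_1,\ldots,e_{i-1}$. Given $e_1,\ldots,e_{i-1}$, the number of bad choices for $e_i$ is at most $O(\eta n^2)+2m\cdot\eta n/d=O(\eta n^2)$. So the number of bad pairs is stochastically dominated by $\mathrm{Bin}(m,C_0\eta)$ for an absolute constant $C_0$. It exceeds $T$ with probability at most
$$
(eC_0\eta m/T)^T\leq(eC_0\sqrt\eta)^T\leq n^{-6n}.
$$
To check the last inequality for large $n$, consider two cases. If $d\leq n^{1/8}$, then $\sqrt\eta\leq n^{-1/40}$ and $T\geq300n$. Otherwise, $eC_0\sqrt\eta\leq1/2$ and $T\geq\sqrt\eta\,m\geq n^{1.1}/2$.

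The set $B$ and the notion of a bad pair depend only on which pairs have equal sums and which have equal products under $A$. This information is determined by the signs of at most $n^4$ polynomials of degree at most $2$ in $A(1),\ldots,A(n)$. By Theorem~\ref{th:warren}, there are at most $n^{4n}$ possibilities for it. Therefore, with probability at least $1-n^{-2n}$, every injection $A$ has at most $T$ bad pairs. By Claim~\ref{cl:iid}, this still holds with probability at least $1-n^{-n}$ after conditioning on $e_1,\ldots,e_m$ forming a $d$-regular graph.

Finally, an edge that is neither bad nor contained in $B$ has an unpopular sum, which differs from the sums of all earlier edges. So there are at least $m-e(B)-T$ distinct sums. In the same way, there are at least $m-e(\overline B)-T$ distinct products. This completes the proof.

\section{Proof of Theorem~\ref{th:upper}}
\label{sc:upper}

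Since $\SP_{\Z}=\SP_{\Q}$, it suffices to construct rational labels. We treat matchings first, as this case shows the main idea with little notation. The other three parts follow from a single labelled graph that contains all the graphs in question, after deleting a few edges in the case of part 3.

\subsection{Proof of Theorem~\ref{th:upper}, part 1}
\label{sc:matching}

Let $N$ be a large integer. Choose primes
$$
u\in(N^3,2N^3],\qquad v\in(2N^3,4N^3],\qquad D\in(N^4,2N^4],
$$
and integers $w,z\in[D-1]$, both coprime to $uv$, such that
\begin{equation}
u^2w+v^2z\equiv0\pmod D.
\label{eq:congruence}
\end{equation}
For given $u,v,D$, the congruence defines a bijection $w\mapsto z$ of $[D-1]$, and the coprimality conditions exclude at most $8N$ values of $w$. By the prime number theorem, there are $\Omega(N^{14}/\ln^3N)$ tuples $(u,v,D,w,z)$. To each of them we assign the pair
$$
a:=\frac{uw}{vD},\qquad b:=\frac{vz}{uD}.
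$$

Both fractions are reduced, so different tuples give different pairs. The denominators show that no number occurs both as $a$ and as $b$. The denominator of $a$ determines $v$ and $D$. Its numerator is less than $N^9$, and so has at most two prime factors exceeding $N^3$. This leaves at most two choices for $u$, and $u$ determines $w$ and $z$. The same argument applies to $b$. Hence every number belongs to at most two pairs, and we can greedily select $\Omega(N^{14}/\ln^3N)$ disjoint pairs.

It remains to count the products and the sums. We have
$$
ab=\frac{wz}{D^2},\qquad a+b=\frac{(u^2w+v^2z)/D}{uv}.
$$
The product is determined by $(w,z,D)$, so it takes $O(N^{12})$ values. By~\eqref{eq:congruence}, $(u^2w+v^2z)/D$ is a positive integer, and it is less than $u^2+v^2\leq20N^6$. Since $uv\leq8N^6$, the sum also takes $O(N^{12})$ values. Choosing $N=\Theta((n\ln^3n)^{1/14})$ so that there are at least $n$ disjoint pairs, we get $\SP_{\Z}(M_n)=O(n^{6/7}\ln^3n)$. Note that all labels have height at most $8N^7=n^{1/2+o(1)}$.

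\subsection{Proof of Theorem~\ref{th:upper}, parts 2--4}

Let $\Lambda(q,j,h;Z)$ be the graph on $[q]\times[Z]^j$ in which $(\alpha,z)$ and $(\beta,z')$ are adjacent if $\alpha\neq\beta$ and the vectors $z,z'$ differ in at most $h$ coordinates. It contains every $q$-colourable graph that has an injection into $[Z]^j$ under which adjacent vertices differ in at most $h$ coordinates.

\begin{theorem}
\label{th:host}
Fix an even $q\geq2$ and integers $j\geq h\geq1$, and let $c_q:=\frac{q}{2(q-1)(4q-1)}$. As $Z\to\infty$,
$$
\SP_{\Q}(\Lambda(q,j,h;Z))\leq Z^{(1-c_q)j+4h+o(1)},
$$
and this bound is achieved by labels of height at most $Z^{j/2+o(1)}$.
\end{theorem}

Note that $c_2=1/7$ and $c_q>1/(8q)$. Let us first derive the remaining parts of Theorem~\ref{th:upper}.

\paragraph{Part 2.}
Bhatt, Chung, Leighton, and Rosenberg~\cite{BCLR} proved that an $n$-vertex tree with maximum degree at most $d$ has an injection into $\{0,1\}^r$, with $2^r=O(n)$, that maps adjacent vertices to vectors at Hamming distance at most $h=h(d)$. The same then holds for bounded degree forests, and it holds for the hypercube with $h=1$. Fix $j\geq h$ and split the $r$ coordinates into $j$ almost equal blocks. As $G$ is bipartite, it is a subgraph of $\Lambda(2,j,h;2^{\lceil r/j\rceil})$. Thus $\SP_{\Z}(G)\leq n^{6/7+4h/j+o(1)}$, where $j$ is arbitrarily large.

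\paragraph{Part 3.}
Let $q\in\{d+1,d+2\}$ be even, $j:=64q$, and $Z:=\lceil(3n)^{1/j}\rceil$. Repeatedly split components with more than $Z$ vertices, as in the assumption. When a component of size $r$ is split, charge $Kr^{-\delta}$ to each of its vertices. The total charge of a vertex is bounded by a geometric series with sum $O(Z^{-\delta})$, so $O(nZ^{-\delta})$ vertices are deleted. Let $G'$ be the spanning subgraph of $G$ obtained by removing the $O(nZ^{-\delta})$ edges at these vertices.

All components of $G'$ have size at most $Z$. They can be grouped into at most $2n/Z+1\leq Z^{j-1}$ sets of at most $Z$ vertices each. Use $j-1$ coordinates to index the sets, and the last coordinate to index the vertices within a set. Since $G'$ is $q$-colourable, it is a subgraph of $\Lambda(q,j,1;Z)$. Every removed edge adds at most one sum and one product. Therefore,
$$
\SP_{\Z}(G)\leq n^{1-1/(16q)+o(1)}+O(n^{1-\delta/j}).
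$$

\paragraph{Part 4.}
Fix $j>4/\varepsilon$. Let $F$ range over a family of cubic bipartite graphs whose second largest eigenvalues are bounded away from $3$, and let $Z=|V(F)|$. The $j$-th Cartesian power of $F$ is a $3j$-regular bipartite graph on $Z^j$ vertices with the same spectral gap as $F$. It is a subgraph of $\Lambda(2,j,1;Z)$, which gives the required bound for large $Z$.

\begin{proof}[Proof of Theorem~\ref{th:host}]
All implicit constants may depend on $q$ and $j$. Let $\Sigma$ be the set of vectors in $\{-1,1\}^q$ with sum zero. Put $t:=|\Sigma|$, $J:=[j]\times\Sigma$, and $r:=|J|=jt$. For $\nu=(i,\sigma)\in J$ and $\alpha\in[q]$, write $\nu(\alpha):=\sigma_\alpha$. For distinct $\alpha,\beta\in[q]$, the proportion of $\sigma\in\Sigma$ with $\sigma_\alpha\neq\sigma_\beta$ is
$$
\theta:=\frac{q}{2(q-1)}>\frac12,
$$
and the proportion with $\sigma_\alpha=\sigma_\beta=1$ is $(1-\theta)/2$. Let
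$$
\xi:=\frac{2\theta+1}{6\theta+1},\qquad\zeta:=\frac{2\theta}{6\theta+1},\qquad U:=Z^{\xi/t}\ln^3Z,\qquad\Delta:=Z^{\zeta/t},\qquad Y:=\lceil\ln Z\rceil.
$$
A direct computation gives
\begin{equation}
\xi+2\zeta=1,\qquad(1+\theta)\xi+2(1-\theta)\zeta=(1-\theta)\xi+3\zeta=1-\frac{\theta(2\theta-1)}{6\theta+1}=1-c_q.
\label{eq:exponents}
\end{equation}

\paragraph{Construction of the labels.}
Choose pairwise disjoint sets of primes $\mathcal{U}_\nu\subset(U,2U]$ and $\mathcal{D}_\nu\subset(\Delta,2\Delta]$, $\nu\in J$, of sizes $\Omega(U/\ln Z)$ and $\Omega(\Delta/\ln Z)$ respectively. For each $i\in[j]$, consider the families
$$
(u_\nu,D_\nu,\tau_\nu)_{\nu\in\{i\}\times\Sigma},\qquad u_\nu\in\mathcal{U}_\nu,\quad D_\nu\in\mathcal{D}_\nu,\quad\tau_\nu\in\Z\cap[1,\Delta].
$$
By~\eqref{eq:exponents}, there are $\Omega((U\Delta^2/\ln^2Z)^t)=\Omega(Z\ln^tZ)$ of them. So we can assign distinct families to the $Z$ values of the $i$-th coordinate. A vertex $(\alpha,z)$ is then described by $\alpha$ and $(u_\nu,D_\nu,\tau_\nu)_{\nu\in J}$. For this vertex, set
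$$
\rho:=\prod_{\nu\in J}u_\nu^{\nu(\alpha)},\qquad D:=\prod_{\nu\in J}D_\nu.
$$
Exactly half of the exponents $\nu(\alpha)$ are positive, so $\rho=O(1)$. A {\it candidate} for the vertex is a number $x=\rho w/D$, where $w\in[YD]$ is not divisible by any $u_\nu$, and
\begin{equation}
D_\nu x\equiv\nu(\alpha)\tau_\nu\pmod{D_\nu}\qquad\text{for all }\nu\in J.
\label{eq:residues}
\end{equation}
The congruence makes sense because the denominator of $D_\nu x$ is coprime to $D_\nu$.

By the Chinese remainder theorem,~\eqref{eq:residues} holds for exactly one residue class of $w$ modulo $D$. This class is coprime to $D$, since $0<\tau_\nu<D_\nu$. It has $Y$ elements in $[YD]$, and each prime $u_\nu>Y$ divides at most one of them. So every vertex has at least $Y-r$ candidates. Their denominators are squarefree, and their heights are $O(Y\Delta^rU^{r/2})=Z^{j/2+o(1)}$.

Conversely, suppose that a candidate $x$ and the colour $\alpha$ are given. The denominator of $x$ determines all $D_\nu$, and then~\eqref{eq:residues} determines all $\tau_\nu$. Every $u_\nu$ divides the numerator or the denominator of $x$, and these have $O(1)$ prime factors exceeding $U$. So every number is a candidate for $O(1)$ vertices. As $Y\to\infty$, Hall's theorem allows us to label the vertices by distinct candidates.

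Now consider an edge $\{(\alpha,z),(\beta,z')\}$ with labels $x=\rho w/D$ and $x'=\rho'w'/D'$. Choose a set $I\subseteq[j]$ of size $h$ outside which $z$ and $z'$ agree, and let $J_0:=([j]\setminus I)\times\Sigma$. For $\nu\in J_0$, the two endpoints have the same triple $(u_\nu,D_\nu,\tau_\nu)$.

\paragraph{Counting the sums.}
The denominator of $x+x'$ is a squarefree product of primes assigned to the two endpoints. Let $\nu\in J_0$. If $\nu(\alpha)=\nu(\beta)=1$, then $u_\nu$ does not occur in this product. If $\nu(\alpha)\neq\nu(\beta)$, then $D_\nu(x+x')\equiv0\pmod{D_\nu}$ by~\eqref{eq:residues}, so $D_\nu$ does not occur in it. Hence the denominator is at most
$$
Q=O\left(U^{(1+\theta)r/2}\Delta^{(1-\theta)r}(U\Delta)^{2ht}\right).
$$
Since $0<x+x'=O(Y)$, there are $O(YQ^2)$ possible sums. We have $(U\Delta)^t\leq Z$ for large $Z$. So, by~\eqref{eq:exponents}, the number of sums is at most $Z^{(1-c_q)j+4h+o(1)}$.

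\paragraph{Counting the products.}
If $\nu\in J_0$ and $\nu(\alpha)\neq\nu(\beta)$, then $u_\nu$ cancels in $\rho\rho'$. Thus, given $\alpha,\beta,I$, the product $xx'$ is determined by
\begin{itemize}
\item $w$ and $w'$, for which there are $O(Y^2\Delta^{2r})$ choices;
\item the primes $D_\nu$ with $\nu\in J_0$, for which there are $O(\Delta^r)$ choices;
\item the primes $u_\nu$ with $\nu\in J_0$ and $\nu(\alpha)=\nu(\beta)$, for which there are $O(U^{(1-\theta)r})$ choices;
\item the primes of both endpoints with $\nu\notin J_0$, for which there are $O((U\Delta)^{2ht})$ choices.
\end{itemize}
By~\eqref{eq:exponents}, the number of products is at most $Z^{(1-c_q)j+2h+o(1)}$.
\end{proof}

\begin{remark}
The graph $\Lambda(2,29,1;Z)$ is regular, has $n=2Z^{29}$ vertices and degree $n^{\Omega(1)}$, and its sum-product over $\Z$ is at most $n^{1-\Omega(1)}$. So even a polynomial minimum degree does not force the sums or the products to be as numerous as the vertices.
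\end{remark}

\section{Proof of Theorem~\ref{th:height}}
\label{sc:height}

The upper bounds follow from the proofs of parts 1 and 3 of Theorem~\ref{th:upper}, where the labels have height at most $n^{1/2+o(1)}$. For the lower bounds, we show that at small heights every pair factors much as in Section~\ref{sc:matching}, with one factor visible in the sum and the other in the product.

\begin{claim}
\label{cl:height}
Let $C$ be a constant, and let $S,P\subset\Q$ have size at most $k$. There are at most $k^{4/3}n^{o(1)}$ pairs $(a,b)$ of rationals of height at most $n^C$ with $a+b\in S$ and $ab\in P$.
\end{claim}

\begin{proof}
We may assume that all elements of $S$ and $P$ have height at most $2n^{2C}$. For a positive integer $L\leq n^{O(1)}$, let $\mathcal{R}(L)$ be the set of non-zero rationals of height at most $n^C$ whose numerators and denominators are composed of primes dividing $L$. For any $\varepsilon>0$, the number of positive integers in $\mathcal{R}(L)$ is at most
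$$
n^{C\varepsilon}\prod_{\ell\mid L,\ \ell\text{ prime}}(1-\ell^{-\varepsilon})^{-1}=O_\varepsilon(n^{C\varepsilon}L^{\varepsilon}).
$$
Hence $|\mathcal{R}(L)|=n^{o(1)}$.

At most $2k$ pairs contain $0$. For any other pair, let $s=a+b$ and $p=ab$. Let $L_s$ be the denominator of $s$, and let $L_p$ be the product of the numerator and the denominator of $|p|$. Write $a=\lambda\mu$, where $\mu\in\mathcal{R}(L_p)$ and $\lambda>0$ involves no prime dividing $L_p$. A prime that occurs in $\lambda$ has opposite non-zero exponents in $a$ and $b$, so it divides $L_s$. Thus $\lambda\in\mathcal{R}(L_s)$.

The identity $s=a+p/a$ says that the point $(\lambda^2,s\lambda)$ lies on the line $y=\mu x+p/\mu$. This incidence determines $\lambda,\mu,s$, and hence the pair. Every $s\in S$ gives $n^{o(1)}$ points and every non-zero $p\in P$ gives $n^{o(1)}$ lines, so the claim follows from Theorem~\ref{th:ST}.
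\end{proof}

Claim~\ref{cl:height} immediately gives $\SP^{(C)}(M_n)\geq n^{3/4-o(1)}$.

Now let $d\geq3$, $m=dn/2$, and $k=\lfloor n^{1-\varepsilon}\rfloor$ for a small constant $\varepsilon>0$. There are $n^{O(k)}=n^{o(n)}$ ways to choose sets $S,P$ of at most $k$ rationals of height at most $2n^{2C}$. For each choice, at most $M=k^{4/3}n^{o(1)}$ pairs of labels can serve as edges. Using~\eqref{eq:mckay} and $m\geq3n/2$, we get
$$
\mathbb{P}(\SP^{(C)}(\G_n)\leq k)\leq\frac{n^{o(n)}\,n!\,M^m}{m!\,g_d(n)}=n^{n-(2+4\varepsilon)m/3+o(n)}\leq n^{-2\varepsilon n+o(n)}.
$$
This completes the proof.

\section{Discussions}
\label{sc:discussions}

The exponent of $\SP_{\Z}(M_n)$ lies between $1/2$ and $6/7$. Our results do not settle the conjecture of Erd\H{o}s and Szemer\'edi that it exceeds $1/2$, because Claim~\ref{cl:height} depends on the bound on heights. It was shown in~\cite{AABL} that $\SP_{\Z}(M_n)=\Omega(n^{1/2+\delta})$ implies $\SP_{\Z}(K_n)=\Omega(n^{1+\delta})$, so that matchings could conceivably have led to the sum-product exponent $3/2$. By Theorem~\ref{th:upper}, this implication cannot give more than $19/14$.

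The least $d$ for which $\mathcal{G}_{n,d}$ satisfies~\eqref{eq:ES} whp is between $3$ and $7$, and Theorem~\ref{th:height} suggests that it equals $3$. At the other end, we do not know how far the range $d=o(n^{1/4})$ in Theorem~\ref{th:random} extends. Some restriction on $d$ is needed over $\R$, since by~\cite{BSSZ} there is $c>0$ such that $\SP_{\R}(K_n)\leq n^{2-c}$ for infinitely many $n$.

Finally, we have no explicit family of bounded degree graphs that satisfies~\eqref{eq:ES}. By Theorem~\ref{th:upper}, it cannot consist of graphs with small separators, and expansion alone is not sufficient. The normalised spectral gap of the expanders in part 4 is a small constant. In analogy with a question about sums in~\cite{ABZZ}, one may ask whether Ramanujan graphs of large constant degree satisfy~\eqref{eq:ES}.

\end{document}
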